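\documentclass[aps,pre,onecolumn,showpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{L\'{e}vy flights in confining potentials: sharp relaxation laws in many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two responses of $\mu$-stable noise to confinement in $d$
dimensions: the Langevin process and the topological
(L\'{e}vy-Schr\"{o}dinger) process with the same stationary probability
density. For every smooth positive target of finite variance we bound the
topological relaxation rate from above. At unit covariance the bound is
asymptotically $(\mu/2)(d/4)^{\mu/2-1}$, and the constant is optimal. For a
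broad class of targets we identify the topological dynamics completely: as
$d$ grows, it approaches in operator norm an ordinary Smoluchowski diffusion,
whose diffusion coefficient is fixed by the Fisher information of the target.
In contrast, the Langevin process relaxes, in mean square and in relative
entropy, at rates which we bound from below with optimal dimension-free
constants. It is never slower than the topological process. It is faster by a
factor of order at least $d^{1-\mu/2}$ for all log-concave targets and for the
whole confined Cauchy family. For a Gaussian target the factor is
asymptotically $\Gamma(\mu/2)(d/8)^{1-\mu/2}$.
\end{abstract}
\pacs{05.40.Fb, 02.50.Ey, 05.10.Gg}
\maketitle

\section{Introduction}

A stationary probability density function (pdf) tells where a random system
will eventually be found, but not how long it takes to get there. The latter
question matters in transport through inhomogeneous media, in the relaxation
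of systems with many degrees of freedom, and in Monte Carlo sampling. For
Brownian motion in a potential, the Langevin equation and the associated
Schr\"{o}dinger semigroup describe one process and give one answer.

For L\'{e}vy flights they describe two processes. In the first, a drift is
added to the noise, and it can be engineered to produce a prescribed pdf
\cite{klafter}. In the second, called topological, the potential modifies the
jump rates \cite{sokolov,geisel}. Garbaczewski and Stephanovich \cite{gs}
showed, on one-dimensional examples with Cauchy noise, that the two may share a
target pdf. They observed numerically, for one target, that the topological
process is slower. They also argued that the distinction loses its importance
close to equilibrium.

Further comparisons were made for steep one-dimensional wells \cite{zaba}, and
each process has been studied on its own. The engineered Langevin equation has
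become a sampling method \cite{simsekli}. Huang, Majka and Wang \cite{hmw}
proved its exponential ergodicity for a class of radial targets, with an
unspecified rate; see also Ref.~\cite{zhang}. Poincar\'{e} inequalities for the
related nonlocal energy were obtained by Mouhot, Russ and Sire \cite{mrs}, who
start from the classical inequality, and by Wang and Wang \cite{ww}, who found
sharp tail conditions. These works do not give constants uniform in the
dimension. On the topological side, Kaleta and L\H{o}rinczi \cite{kl} related
the tails of the stationary pdf to the potential and the noise.

In this article we determine how the two relaxation rates depend on the number
$d$ of degrees of freedom, with asymptotically exact constants. We find that a
shared pdf is compatible with an arbitrarily large ratio of rates, however
small the departure from equilibrium. We also find that for large $d$ the
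topological process does acquire a Langevin representation, and that the noise
in it is \emph{Gaussian}.

The closest results of this type known to us concern Monte Carlo chains. The
Metropolis walk with Gaussian steps of variance $\sim1/d$ has a diffusion limit
for product targets \cite{rgg}. Its spectral gap is of order $1/d$ for strongly
log-concave targets with bounded Hessian \cite{alpw}; by comparison of jump
rates, this gives a lower bound of the right order for the topological gap of
those targets. Jump processes with square-root rates have a diffusion limit
when the step size is sent to zero \cite{lvz}. Our limit differs in that the
noise is fixed and scale-free, no step size is tuned, the target need be
neither a product nor log-concave, and the convergence is in operator norm.

We borrow several ideas. Testing a gap with coordinate functions is the
sum-rule method, applied to nonlocal Hamiltonians in Ref.~\cite{harrell}.
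Comparison of spectra through subordination appears in Ref.~\cite{chensong}.
The Bregman form of entropy dissipation for L\'{e}vy noise appears in
Ref.~\cite{gentil}. The key outside input for the Langevin rates is the strong
data processing inequality for the heat flow \cite{ccsw,ko}.

\section{Theoretical framework}

\subsection{The Smoluchowski process as a reference}

By a \emph{target} we mean a pdf $\rho_*=e^{-V}$ on $\R^d$ with $V$ smooth. We
put $\psi=\rho_*^{1/2}$ and denote by $\Sigma$ the covariance matrix of
$\rho_*$, when it exists. The symbols $\langle f\rangle$, $\Var f$,
$\langle f,h\rangle$ and $\|f\|$ refer to $L^2(\rho_*)$. For matrices and
operators, $\|\cdot\|$ is the operator norm.

The Smoluchowski process $dX=-\nabla V\,dt+\sqrt2\,dB$ has the semigroup
$e^{-tA}$, where
\begin{equation}
A=-\Delta+\nabla V\cdot\nabla,\qquad
\psi A\psi^{-1}=-\Delta+W,\qquad
W=\frac{\Delta\psi}{\psi}=\frac14|\nabla V|^2-\frac12\Delta V .
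\end{equation}
Its energy form is $\cE_B(f)=\langle|\nabla f|^2\rangle$. Its spectral gap
$g_B$ and its logarithmic Sobolev constant $\ell$ are the largest numbers such
that
\begin{equation}\label{PI}
g_B\Var f\le\cE_B(f),\qquad
\ell\,\Big\langle f^2\ln\frac{f^2}{\langle f^2\rangle}\Big\rangle\le2\cE_B(f)
\end{equation}
for all $f$. One has $\ell\le g_B\le1/\|\Sigma\|$, see Ref.~\cite{bgl}.

\subsection{L\'{e}vy noise as a mixture of Gaussians}

Fix $0<\mu<2$ and put $a=\mu/2$. Let $L_t$ be the isotropic stable process of
unit intensity, with the generator $-|\Delta|^{\mu/2}=-(-\Delta)^a$. Denote by
$p_t$ and $G_z$ the kernels of $e^{t\Delta}$ and $(z-\Delta)^{-1}$. The jump
intensity $\nu(x)\propto|x|^{-d-\mu}$ has two standard representations,
\begin{equation}\label{nu}
\nu=\int_0^\infty p_t\,m(dt)=c_a\int_0^\infty z^aG_z\,dz,\qquad
m(dt)=\frac{a\,t^{-1-a}\,dt}{\Gamma(1-a)},\qquad c_a=\frac{\sin\pi a}{\pi}.
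\end{equation}
We shall need the following elementary integrals, valid for $k>0$:
\begin{gather}
\int(1-e^{-kt})\,m(dt)=k^a,\qquad
\int t^2e^{-kt}\,m(dt)=a(1-a)k^{a-2},\label{int1}\\
c_a\int_0^\infty\frac{z^a\,dz}{(z+k)^2}=ak^{a-1},\qquad
\int\frac{kt}{1+kt}\,m(dt)=\Gamma(1+a)k^a.\label{int2}
\end{gather}

\section{Response to external potentials: relaxation rates}

\subsection{Langevin modeling}

The Langevin process and its generator are
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dL_t,\qquad \mathcal L=b\cdot\nabla-|\Delta|^{\mu/2}.
\end{equation}
We call a locally Lipschitz drift $b$ \emph{admissible} if the solution started
from $\rho_*$ exists for all times and is stationary. Such drifts solve the
reverse engineering problem of Ref.~\cite{klafter}. They need not be unique,
and our estimates hold for all of them.

Write the pdf at time $t$ as $h_t\rho_*$. Then $h_t=P_t^*h_0$, where $P_t$ is
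the transition semigroup and the adjoint is taken in $L^2(\rho_*)$. The
\emph{Langevin rate} $g_L$ is the largest $g$ for which
\begin{equation}\label{rate}
\|h_t-1\|\le e^{-gt}\|h_0-1\|
\end{equation}
holds for all $t\ge0$ and all initial pdfs. The relevant energy form is
\begin{equation}\label{EL}
\cE_L(f)=\frac12\iint[f(x)-f(y)]^2\rho_*(x)\,\nu(x-y)\,dx\,dy .
\end{equation}

\subsection{Topological route}

The topological process jumps from $x$ to $y$ at the rate
$\nu(x-y)\psi(y)/\psi(x)$. Its energy form is
\begin{equation}\label{ET}
\cE_T(f)=\frac12\iint[f(x)-f(y)]^2\psi(x)\psi(y)\,\nu(x-y)\,dx\,dy,
\end{equation}
defined for all $f\in L^2(\rho_*)$ for which it is finite. It is closed by
Fatou's lemma. Since $2\psi(x)\psi(y)\le\rho_*(x)+\rho_*(y)$, we have
\begin{equation}\label{amgm}
\cE_T(f)\le\cE_L(f),
\end{equation}
and both forms are finite on bounded Lipschitz functions.

Let $T$ be the self-adjoint operator of the form \eqref{ET}, so that the
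topological evolution is $h_t=e^{-tT}h_0$. The operator $\psi T\psi^{-1}$
realizes the Hamiltonian $|\Delta|^{\mu/2}+\mathcal V$ of Ref.~\cite{gs}, with
$\mathcal V=-\psi^{-1}|\Delta|^{\mu/2}\psi$. The best rate in Eq.~\eqref{rate}
is now the spectral gap $g_T=\inf\cE_T(f)/\Var f$.

By self-adjointness, $g_T$ would not increase if a constant prefactor were
allowed in Eq.~\eqref{rate}, whereas $g_L$ could only increase. Both evolutions
are linear, so the same rates govern arbitrarily small perturbations of
equilibrium.

\subsection{The size of the discord}

Our first result restricts the topological rate of every confined flight, that
is, every flight whose target has a finite variance.

\begin{theorem}\label{t1}
Let $d\ge3$. For every target with a finite covariance matrix,
\begin{equation}\label{limit}
g_T\le\frac{a}{\|\Sigma\|}\left[\frac{4\tr\Sigma}{(d-2)^2}\right]^{1-a}.
\end{equation}
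For the standard Gaussian, the ratio of the two sides tends to one as
$d\to\infty$.
\end{theorem}

The second result identifies the slow dynamics. Let $\mathcal C(d,M)$ be the
class of targets on $\R^d$ with $\ell\ge1$ and $\|\nabla^2V\|\le M$ everywhere.
The normalization of $\ell$ is a choice of the unit of length. The class
contains all targets with $1\le\nabla^2V\le M$. For a suitable $M$ independent
of $d$, it also contains the rescaled powers of any smooth one-dimensional
double-well pdf with exactly Gaussian tails \cite{bgl}. Put
\begin{equation}\label{D}
\kappa=\frac14\langle|\nabla V|^2\rangle,\qquad D=a\kappa^{a-1}.
\end{equation}
Here $4\kappa$ is the Fisher information of $\rho_*$. We shall see that it lies
between $d$ and $Md$.

\begin{theorem}\label{t2}
For fixed $\mu$ and $M\ge1$,
\begin{equation}\label{res}
\lim_{d\to\infty}\ \sup_{\rho_*\in\mathcal C(d,M)}
\big\|(1+T/D)^{-1}-(1+A)^{-1}\big\|=0 .
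\end{equation}
Consequently, uniformly in the class, $\|e^{-\tau T/D}-e^{-\tau A}\|\to0$ for
every $\tau>0$, and $g_T=[1+o(1)]\,Dg_B$.
\end{theorem}

Thus, on its own relaxation time scale, the topological flight evolves pdfs as
does the diffusion $dX=-D\nabla V\,dt+\sqrt{2D}\,dB$. The Langevin process
suffers no comparable slowdown.

\begin{theorem}\label{t3}
Let $d\ge1$. An admissible drift exists whenever $\nabla\rho_*\in L^1(dx)$. For
every target and every admissible drift,
\begin{equation}\label{gL}
g_L\ge g_T,\qquad g_L\ge\tfrac12\,\Gamma(1+a)\,(2g_B)^a,
\end{equation}
and, for every initial pdf,
\begin{equation}\label{ent}
\langle h_t\ln h_t\rangle\le
\exp\big[-\Gamma(1+a)(2\ell)^a\,t\big]\,\langle h_0\ln h_0\rangle .
\end{equation}
In neither estimate can $\Gamma(1+a)$ be replaced by a larger constant
independent of $d$.
\end{theorem}

Finally we compare the two processes. All targets in the next statement have
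$\nabla\rho_*\in L^1(dx)$.

\begin{theorem}\label{t4}
Let $d\ge3$ and let the drift be admissible.
\begin{description}
\item[(i)] There is $c_\mu>0$, depending only on $\mu$, such that
$g_L\ge c_\mu\,d^{1-\mu/2}g_T$ for every log-concave target and for every
target $\rho_*\propto(1+|x|^2)^{-\alpha}$ of finite variance.
\item[(ii)] Uniformly in $\mathcal C(d,M)$, as $d\to\infty$,
\begin{equation}\label{ratio}
g_L/g_T\ge[1+o(1)]\,\Gamma(\mu/2)\,(d/8)^{1-\mu/2},
\end{equation}
with asymptotic equality for the standard Gaussian.
\end{description}
\end{theorem}

Sections~\ref{s:top} and \ref{s:lan} prove Theorems~\ref{t1}--\ref{t3}, apart
from the optimality claims. Those claims and Theorem~\ref{t4} are proved in
Sec.~\ref{s:ex}.

\section{Topological relaxation}\label{s:top}

\subsection{A bound for all confined flights}

We first dominate $\cE_T$ by a local form. Let $u_z=G_z*\psi\in H^2(\R^d)$, so
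that $(z-\Delta)u_z=\psi$, and let $h$ be bounded and Lipschitz. Then
\begin{equation}\label{a1}
\frac12\iint[h(x)-h(y)]^2\psi(x)\psi(y)G_z(x-y)\,dx\,dy
=\int h^2\psi u_z\,dx-\int h\psi\,G_z*(h\psi)\,dx .
\end{equation}
By the variational principle for $(z-\Delta)^{-1}$, the last integral is at
least $\int(2h\psi v-zv^2-|\nabla v|^2)\,dx$ for any $v\in H^1(\R^d)$. Choose
$v=hu_z$. Since
$|\nabla v|^2=\nabla u_z\cdot\nabla(h^2u_z)+|\nabla h|^2u_z^2$, integration by
parts gives
\[
\int(zv^2+|\nabla v|^2)\,dx=\int h^2\psi u_z\,dx+\int|\nabla h|^2u_z^2\,dx .
\]
Hence the expression \eqref{a1} is at most $\int|\nabla h|^2u_z^2\,dx$.
Integrating over $z$ as in Eq.~\eqref{nu}, we obtain
\begin{equation}\label{local}
\cE_T(h)\le c_a\int_0^\infty z^a\,dz\int|\nabla h|^2u_z^2\,dx .
\end{equation}
Truncation and Fatou's lemma extend this to all Lipschitz $h$.

Let $k=|p|^2$, where the momentum $p$ has the pdf $|\hat\psi(p)|^2$, and let
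$\E_k$ denote the corresponding mean. Plancherel's theorem and
Eq.~\eqref{int2} turn Eq.~\eqref{local} into
\begin{equation}\label{lip}
\cE_T(h)\le a\,\E_k[k^{a-1}]\,\Lip(h)^2\le a\,(\E_kk^{-1})^{1-a}\,\Lip(h)^2,
\end{equation}
where the second step is Jensen's inequality. We may center $\rho_*$ at the
origin, since translations do not change $|\hat\psi|$. For $d\ge3$, Hardy's
inequality in momentum space gives
\begin{equation}\label{hardy}
\E_kk^{-1}=\int\frac{|\hat\psi|^2}{|p|^2}\,dp
\le\frac{4}{(d-2)^2}\int|\nabla\hat\psi|^2dp=\frac{4\tr\Sigma}{(d-2)^2}.
\end{equation}
Take $h=e\cdot x$, with $e$ a unit eigenvector of $\Sigma$ for its largest
eigenvalue. Then $\Lip(h)=1$ and $\Var h=\|\Sigma\|$, which proves
Eq.~\eqref{limit}.

\subsection{The Brownian limit}

Now let $\rho_*\in\mathcal C(d,M)$ and $d\ge4$, and put $Q=\cE_T/D$. We prove
Theorem~\ref{t2} in five steps.

\emph{Step 1: the kinetic energy concentrates.} The target has Gaussian tail
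bounds because $\ell\ge1$, and $\nabla V$ grows at most linearly. Hence
$\psi\in H^2(\R^d)$ and the following integrations by parts are legitimate. We
have $4\kappa=\langle\Delta V\rangle\le Md$. Also
$d=\langle(x-\langle x\rangle)\cdot\nabla V\rangle\le(4\kappa\tr\Sigma)^{1/2}$
and $\tr\Sigma\le d/g_B\le d$. Together with $W\ge-Md/2$ and
Eq.~\eqref{hardy}, these give
\begin{equation}\label{kappa}
d\le g_Bd\le4\kappa\le Md,\qquad W\ge-2M\kappa,\qquad \E_k[\kappa/k]\le9M .
\end{equation}
Further, $\E_kk=\int|\nabla\psi|^2dx=\kappa=-\langle W\rangle$. With
$|\cdot|_{\rm HS}$ the Hilbert-Schmidt norm,
\[
\E_kk^2=\langle W^2\rangle=\int|\nabla^2\psi|_{\rm HS}^2\,dx
=\Big\langle\tfrac1{16}|\nabla V|^4-\tfrac14\nabla V\cdot\nabla^2V\,\nabla V
+\tfrac14|\nabla^2V|_{\rm HS}^2\Big\rangle .
\]
The Poincar\'{e} inequality \eqref{PI} gives $\Var|\nabla V|^2\le16M^2\kappa$.
So $k$ and $W$ have the same variance, which is at most
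$M^2\kappa+M\kappa+M^2d/4\le3M^2\kappa$. We write this variance as
$\epsilon^2\kappa^2$, so that
\begin{equation}\label{eps}
\epsilon\le4M/\sqrt d .
\end{equation}

\emph{Step 2: an upper estimate on Lipschitz functions.} In Eq.~\eqref{local}
split $u_z$ into $\psi/(z+\kappa)$ and a remainder. Minkowski's inequality and
Eq.~\eqref{int2} yield
\begin{equation}\label{upper}
Q(h)^{1/2}\le\cE_B(h)^{1/2}+\eta\Lip(h),
\end{equation}
where
\[
\eta^2=\frac{c_a}{D}\,\E_k\int_0^\infty
\frac{z^a(k-\kappa)^2\,dz}{(z+k)^2(z+\kappa)^2}
\le\E_k\Big[\Big(\frac k\kappa-1\Big)^2\Big(\frac\kappa k\Big)^{1-a}\Big].
\]
The event $k\ge\kappa/2$ contributes at most $2\epsilon^2$. Its complement has
probability at most $4\epsilon^2$, and there $(k/\kappa-1)^2\le1$. By
H\"{o}lder's inequality and Eq.~\eqref{kappa},
\begin{equation}\label{eta}
\eta^2\le2\epsilon^2+(9M)^{1-a}(4\epsilon^2)^a .
\end{equation}

\emph{Step 3: a lower estimate on all functions.} Let $X_t$ be the stationary
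Smoluchowski process and put $[f]_t=f(X_t)-f(X_0)$. By Girsanov's theorem, its
path law given $X_0$ has the density
$[\psi(X_t)/\psi(X_0)]\exp[-\int_0^tW(X_s)ds]$ relative to free diffusion.
Therefore Eqs.~\eqref{nu} and \eqref{ET} give the Feynman-Kac representation
\begin{equation}\label{FK}
Q(f)=\frac1{2D}\int m(dt)\,\E\Big[e^{\int_0^tW(X_s)ds}\,[f]_t^2\Big].
\end{equation}
If $W$ is replaced by a constant $-c<0$, the right-hand side becomes
$D^{-1}\langle f,[(c+A)^a-c^a]f\rangle$, understood as a quadratic form. This
follows from $\E[f]_t^2=2\langle f,(1-e^{-tA})f\rangle$ and Eq.~\eqref{int1}.
For $c=\kappa$ we call this form $Q_1$:
\begin{equation}
Q_1(f)=\langle f,\Theta(A)f\rangle,\qquad
\Theta(s)=\frac{(\kappa+s)^a-\kappa^a}{D}
=\int_0^s\Big(1+\frac r\kappa\Big)^{a-1}dr .
\end{equation}
Using $W\ge-2M\kappa$ and $(2M\kappa+r)^{a-1}\ge(\kappa+r)^{a-1}/(2M)$, we get
the rough bound
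\begin{equation}\label{rough}
Q_1(f)\le2M\,Q(f).
\end{equation}

To recover the exact constant, introduce the form
\[
R(f)=\frac1{2D}\int m(dt)\,
\E\Big[\Big(e^{-\kappa t}-e^{\int_0^tW(X_s)ds}\Big)_+[f]_t^2\Big].
\]
It satisfies $R\ge0$ and $0\le Q_1-R\le Q$. The positive part above is at most
$e^{-\kappa t}|\int_0^t(W(X_s)+\kappa)ds|$, so its $L^2$ norm is at most
$\epsilon\kappa te^{-\kappa t}$.

For smooth Lipschitz $h$, It\^{o}'s formula gives
$[h]_t=N_t-\int_0^tAh(X_s)ds$. Here $N$ is a continuous martingale with
quadratic variation at most $2t\Lip(h)^2$. The time-reversed path has the same
law, and gives $-[h]_t=N_t'-\int_0^tAh(X_s)ds$ with $N'_t$ distributed as
$N_t$. Subtracting, as in Ref.~\cite{lz}, we find $2[h]_t=N_t-N_t'$. Thus
$\E[h]_t^4\le\E N_t^4\le12t^2\Lip(h)^4$. The Cauchy-Schwarz inequality and
Eq.~\eqref{int1} now give
\begin{equation}\label{R}
R(h)\le\sqrt3\,(1-a)\,\epsilon\Lip(h)^2\le2\epsilon\Lip(h)^2 .
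\end{equation}

\emph{Step 4: dimension-free approximation.} Put
$\|f\|_B^2=\|f\|^2+\cE_B(f)$. Let $\|F\|\le1$ and $f_0=(1+A)^{-1}F$. We claim
that for each $\delta>0$ there is a smooth bounded $h$ with
\begin{equation}\label{approx}
\|h-f_0\|_B\le\delta,\qquad \Lip(h)\le\Lambda,
\end{equation}
where $\Lambda$ depends only on $\delta$ and $M$.

We use two standard facts \cite{bgl}. Since $\ell\ge1$, the operator $e^{-sA}$
is a contraction from $L^2(\rho_*)$ to $L^q(\rho_*)$ with $q=1+e^{2s}$. Since
$\nabla^2V\ge-M$, one has
$|\nabla e^{-sA}v|^2\le M(1-e^{-2Ms})^{-1}\sup v^2$ for bounded $v$.

Let $v_N$ be the truncation of $v=e^{-sA}f_0$ at the levels $\pm N$. The first
fact gives $\|v-v_N\|^2\le N^{2-q}$. Take $h=e^{-sA}v_N$. By the spectral
theorem,
\[
\|f_0-e^{-2sA}f_0\|_B^2\le\sup_{r\ge0}\frac{(1-e^{-2sr})^2}{1+r}\le2s,\qquad
\|h-e^{-2sA}f_0\|_B^2\le\Big(1+\frac1{2s}\Big)N^{2-q}.
\]
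Choose $s$ small and then $N$ large, both depending only on $\delta$. The
second fact bounds $\Lip(h)$, and Eq.~\eqref{approx} follows.

\emph{Step 5: comparison of the resolvents.} Put
$r_A=\langle F,f_0\rangle=\|f_0\|_B^2\le1$ and
\begin{equation}\label{var}
r_T=\langle F,(1+T/D)^{-1}F\rangle
=\max_f\big[2\langle F,f\rangle-\|f\|^2-Q(f)\big].
\end{equation}
Insert $f=h$. Since $2\langle F,h\rangle-\|h\|_B^2=r_A-\|h-f_0\|_B^2$,
Eqs.~\eqref{upper} and \eqref{approx} give
\begin{equation}\label{lo}
r_T\ge r_A-\delta^2-(2\eta+\eta^2)\Lambda^2 .
\end{equation}

For the converse, let $f$ be the maximizer in Eq.~\eqref{var}. It obeys
$\|f\|^2+Q(f)=r_T\le1$. Put $\|f\|_\Theta^2=\|f\|^2+Q_1(f)$. By
Eq.~\eqref{rough}, $R(f)\le\|f\|_\Theta^2\le2M$. Since the form $Q_1-R$ is
nonnegative, Eq.~\eqref{R} implies
\[
Q(f)\ge2(Q_1-R)(f,h)-(Q_1-R)(h)
\ge2Q_1(f,h)-Q_1(h)-4\Lambda\sqrt{M\epsilon}.
\]
With $f_1=[1+\Theta(A)]^{-1}F$ we have
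$\langle F,f\rangle=\langle f_1,f\rangle_\Theta$, and hence
\[
r_T\le2\langle f_1-h,f\rangle_\Theta+\|h\|_\Theta^2+4\Lambda\sqrt{M\epsilon}.
\]
The function $\Theta$ is increasing, and $s-s^2/\kappa\le\Theta(s)\le s$. In
particular $\|\cdot\|_\Theta\le\|\cdot\|_B$. Treating $s\le\sqrt\kappa$ and
$s>\sqrt\kappa$ separately, and recalling that $\kappa\ge1$, we find
\[
\|f_1-f_0\|_\Theta^2\le\sup_{s\ge0}
\frac{[s-\Theta(s)]^2}{[1+\Theta(s)](1+s)^2}\le\kappa^{-1/2}.
\]
Altogether,
\begin{equation}\label{hi}
r_T\le r_A+2\delta+\delta^2+2\sqrt{2M}\,(\delta+\kappa^{-1/4})
+4\Lambda\sqrt{M\epsilon}.
\end{equation}

In Eqs.~\eqref{lo} and \eqref{hi} let $d\to\infty$ and then $\delta\to0$. By
Eqs.~\eqref{kappa}, \eqref{eps} and \eqref{eta}, $r_T-r_A\to0$ uniformly in $F$
and in the target. The difference of the resolvents is self-adjoint, so this
proves Eq.~\eqref{res}.

The function $e^{-\tau s}$ is a uniform limit of polynomials in $(1+s)^{-1}$ on
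$s\ge0$, which gives the statement about semigroups. On functions of zero mean
the two resolvents have the norms $(1+g_T/D)^{-1}$ and $(1+g_B)^{-1}$. Since
$1\le g_B\le M$, we conclude that $g_T/(Dg_B)\to1$. Theorem~\ref{t2} is proved.

\section{Langevin relaxation}\label{s:lan}

\subsection{An admissible drift}

Assume that $\nabla\rho_*\in L^1(dx)$. We use the drift of
Refs.~\cite{klafter,simsekli,hmw}, written as
\begin{equation}\label{drift}
b=\frac{j}{\rho_*},\qquad
j=\frac1{\Gamma(1-a)}\int_0^\infty s^{-a}\,\nabla p_s*\rho_*\,ds .
\end{equation}
Since our targets need not be radial, we check its admissibility. Constants $C$
in this subsection may depend on $d$ and $\mu$.

The spatial derivatives of $p_s*\rho_*$ are locally bounded uniformly in
$s\le1$, and are $O(s^{-(d+1)/2})$ for $s\ge1$. Thus $b$ is smooth. Because
$s^{-a}/\Gamma(1-a)=m((s,\infty))$,
\[
\nabla\cdot j=\int(p_t*\rho_*-\rho_*)\,m(dt)=-|\Delta|^{\mu/2}\rho_* .
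\]
Hence $\langle\mathcal Lf\rangle=0$ for $f\in C_c^\infty$. The operator
$\mathcal L$ maps this algebra into continuous functions vanishing at infinity,
and obeys the positive maximum principle. Under these conditions
Echeverr\'{\i}a's theorem (Ref.~\cite{ek}, Theorem 4.9.17) provides a
stationary solution of the martingale problem with the marginal $\rho_*$. Its
paths may be taken right-continuous with left limits in $\R^d\cup\{\infty\}$.

To exclude visits to infinity, note that
\begin{equation}\label{growth}
\int\frac{|j(x)|}{1+|x|}\,dx<\infty .
\end{equation}
For $s\le1$ this follows from
$\|\nabla p_s*\rho_*\|_{L^1}\le\|\nabla\rho_*\|_{L^1}$. For $s\ge1$ it follows
from $|\nabla p_s|\le Cs^{-1/2}p_{2s}$ and from the bound
$\int p_{2s}(x-y)(1+|x|)^{-1}dx\le Cs^{-1/2}\ln(2+s)$, uniform in $y$.

Let $\chi_r(x)=\chi(x/r)$ be a smooth cutoff with values in $[0,1]$, equal to
one for $|x|\le r$ and to zero for $|x|\ge2r$. By Eq.~\eqref{growth},
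$\langle|\mathcal L\chi_r|\rangle\le Cr^{-\mu}+C\int_{|x|\ge r}|j|\,|x|^{-1}dx$
tends to zero as $r\to\infty$. Optional stopping gives
\[
\mathbb P\Big(\sup_{s\le t}|X_s|>2r\Big)
\le\langle1-\chi_r\rangle+t\,\langle|\mathcal L\chi_r|\rangle\to0 .
\]
So the paths stay in $\R^d$. The semimartingale $X_t-X_0-\int_0^tb(X_s)ds$ has
the deterministic characteristics of $L_t$. It is therefore a copy of $L_t$,
independent of $X_0$ (Ref.~\cite{js}, Chap.~II). Solutions of Eq.~\eqref{sde}
with a locally Lipschitz drift are pathwise unique, so $b$ is admissible.

\subsection{Dissipation}

Let $b$ be any admissible drift. Let $\varphi(u)$ be $(u-1)^2$ or $u\ln u$, and
put
\[
S(t)=\langle\varphi(h_t)\rangle,\qquad
\mathcal B(u,v)=\varphi(u)-\varphi(v)-\varphi'(v)(u-v)\ge0 .
\]
Suppose first that $h_0$ lies between two positive constants. The evolution
preserves these bounds. We claim that
\begin{equation}\label{diss}
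\liminf_{\tau\downarrow0}\frac{S(0)-S(\tau)}{\tau}\ge\mathcal D(h_0),\qquad
\mathcal D(h)=\iint\mathcal B\big(h(x),h(y)\big)\rho_*(x)\nu(x-y)\,dx\,dy .
\end{equation}
The drift may grow very fast, so we give a proof which needs no regularity of
$h_t$.

For the stationary solution of Eq.~\eqref{sde},
$h_\tau(X_\tau)=\E[h_0(X_0)\,|\,X_\tau]$. Therefore
\begin{equation}\label{breg}
S(0)-S(\tau)=\E\,\mathcal B\big(h_0(X_0),h_\tau(X_\tau)\big)\ge0 .
\end{equation}
Call a jump \emph{long} if its length exceeds a fixed $r>0$, and let $\omega$
be the rate of long jumps. We retain in Eq.~\eqref{breg} only the event that
exactly one long jump $\xi$ occurs in $[0,\tau]$. Its probability is
$\omega\tau e^{-\omega\tau}$. Conditionally on it, the jump time is uniform,
and $X_0$, $\xi$, the jump time and the remaining noise are independent. We
realize these conditional laws for all $\tau$ on one probability space. Then
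$X_\tau\to X_0+\xi$ almost surely as $\tau\to0$, because $b$ is locally
bounded.

Let $P_s'$ be the transition kernel with long jumps deleted, and let $J$ be
convolution with the law of $\xi$. Since $e^{-\omega s}P_s'\le P_s$, we have
$\rho_*P_s'\le e^{\omega s}\rho_*$. The conditional law of $X_\tau$ is the
average of $\rho_*P_s'JP_{\tau-s}'$ over $s\in[0,\tau]$. Now $\rho_*J$ is at
most $N\rho_*$ plus a measure whose mass $\beta_N$ tends to zero as
$N\to\infty$. So the conditional probability of $X_\tau\in U$ is at most
$e^{\omega\tau}(N\int_U\rho_*\,dx+\beta_N)$ for every Borel set $U$. These laws
are thus absolutely continuous with respect to $\rho_*$, uniformly for
$\tau\le1$.

The semigroup $P_t$, and hence $P_t^*$, is strongly continuous on
$L^2(\rho_*)$, so $h_\tau\to h_0$ there. Moreover, $h_0$ is an $L^2(\rho_*)$
limit of bounded continuous functions. By the uniform absolute continuity,
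$h_\tau(X_\tau)\to h_0(X_0+\xi)$ in conditional probability. Bounded
convergence gives Eq.~\eqref{diss} with the integral restricted to $|x-y|>r$.
It remains to let $r\to0$.

We apply Eq.~\eqref{diss} as follows. Suppose that
$\mathcal D(h)\ge\gamma\langle\varphi(h)\rangle$ for all $h$ of mean one lying
between two positive constants. Then $S$ is nonincreasing and $S'\le-\gamma S$
almost everywhere. The increment of the nonincreasing function $\ln S$ is at
most the integral of its derivative, so
\begin{equation}\label{decay}
S(t)\le e^{-\gamma t}S(0).
\end{equation}
For a general $h_0$, truncate it to $[1/N,N]$, normalize, and let $N\to\infty$.
The right-hand sides converge, $P_t^*$ is continuous on $L^1(\rho_*)$, and
Fatou's lemma gives Eq.~\eqref{decay} again.

For $\varphi=(u-1)^2$ we have $\mathcal D=2\cE_L$. With Eq.~\eqref{amgm}, this
proves
\begin{equation}\label{gLlow}
g_L\ge\inf_{f\ \rm bounded}\frac{\cE_L(f)}{\Var f}\ge g_T .
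\end{equation}

Conversely, Eq.~\eqref{rate} implies
$\langle f,P_tf\rangle-\langle f\rangle^2\le e^{-g_Lt}\Var f$ for
$f\in C_c^\infty$. Differentiate at $t=0$. The identity
$\langle\mathcal L(f^2)\rangle=0$ gives $-\langle f,\mathcal Lf\rangle=\cE_L(f)$,
so that
\begin{equation}\label{gLup}
g_L\Var f\le\cE_L(f).
\end{equation}
By uniform approximation with bounded Lipschitz constants, this extends to
Lipschitz functions vanishing at infinity.

\subsection{Dimension-free rates}

Let $X$ have the pdf $\rho_*$ and put $Y_t=X+\sqrt{2t}\,Z$, with $Z$ an
independent standard Gaussian vector. By Eq.~\eqref{nu},
\begin{equation}\label{mix}
\mathcal D(h)=\int m(dt)\,\E\,\mathcal B\big(h(X),h(Y_t)\big).
\end{equation}
Put $H_t=\E[h(X)\,|\,Y_t]$. Conditioning on $Y_t$ in the definition of
$\mathcal B$, we obtain
\[
\E\,\mathcal B\big(h(X),h(Y_t)\big)
=\langle\varphi(h)\rangle-\E\varphi(H_t)+\E\,\mathcal B\big(H_t,h(Y_t)\big)
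\ge\langle\varphi(h)\rangle-\E\varphi(H_t).
\]
The quantity $\E\varphi(H_t)$ is the $\varphi$-divergence of $p_t*(h\rho_*)$
from $p_t*\rho_*$. The strong data processing inequality \cite{ccsw,ko} states
that, for any target in any dimension,
\begin{equation}\label{sdpi}
\E\varphi(H_t)\le\frac{\langle\varphi(h)\rangle}{1+2\lambda t},
\end{equation}
where $\lambda=g_B$ for $\varphi=(u-1)^2$, and $\lambda=\ell$ for
$\varphi=u\ln u$. Inserting this into Eq.~\eqref{mix} and using
Eq.~\eqref{int2}, we arrive at
\begin{equation}
\mathcal D(h)\ge\langle\varphi(h)\rangle\int\frac{2\lambda t}{1+2\lambda t}\,m(dt)
=\Gamma(1+a)(2\lambda)^a\,\langle\varphi(h)\rangle .
\end{equation}
Equations \eqref{decay} and \eqref{gLlow} now give Eqs.~\eqref{gL} and
\eqref{ent}.

\section{Langevin and topological targeting compared}\label{s:ex}

\subsection{Gaussian target}

For $V=|x|^2/2+{\rm const}$ we have $g_B=\ell=M=1$ and $\kappa=d/4$, and
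$\Sigma$ is the unit matrix. Theorem~\ref{t2} gives
\begin{equation}\label{GT}
g_T=[1+o(1)]\,a\,(d/4)^{a-1}.
\end{equation}
This matches Eq.~\eqref{limit} and completes the proof of Theorem~\ref{t1}.

For the Langevin process we look for one function of $Y_t$ which is close to
$\E[X|Y_t]=Y_t/(1+2t)$ for every $t$. In high dimension such a function exists,
because $|Y_t|$ reveals $t$. Take
\[
\Psi(x)=\frac{x}{\max(1,|x|^2/d)},
\]
and let $f$ be the first component of $\Psi$. The map $\Psi$ is the identity
inside the sphere of radius $\sqrt d$ and the inversion outside it. So it is
1-Lipschitz, is bounded by $\sqrt d$ and vanishes at infinity. By rotational
symmetry,
\[
\E[f(X)-f(Y_t)]^2=d^{-1}\E|\Psi(X)-\Psi(Y_t)|^2\le\min(2t,4).
\]
As $d\to\infty$, the quantities $|X|^2/d$, $X\cdot Y_t/d$ and $|Y_t|^2/d$ tend
in probability to $1$, $1$ and $1+2t$. The last expectation therefore tends to
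$2t/(1+2t)$, and $\Var f\to1$. By dominated convergence and Eq.~\eqref{int2},
$\cE_L(f)\to2^{a-1}\Gamma(1+a)$. Equations \eqref{gL} and \eqref{gLup} give
\begin{equation}\label{GL}
g_L\to2^{a-1}\Gamma(1+a),
\end{equation}
whichever admissible drifts are chosen.

Thus the constant in Eq.~\eqref{gL} is optimal. If the entropy decays at a rate
$\gamma$ for all initial data, then expansion around $h_0=1$ shows that
$\gamma\le2g_L$. So the constant in Eq.~\eqref{ent} is optimal as well, and
Theorem~\ref{t3} is proved.

For any target in $\mathcal C(d,M)$, Theorems~\ref{t2} and \ref{t3} give
$g_L/g_T\ge[1+o(1)]\,\Gamma(a)\,[\kappa/(2g_B)]^{1-a}$. By Eq.~\eqref{kappa},
$\kappa/(2g_B)\ge d/8$. Together with Eqs.~\eqref{GT} and \eqref{GL}, this
proves Theorem~\ref{t4}(ii). For Cauchy noise and the Gaussian target,
$g_T\sim d^{-1/2}$ while $g_L\to\sqrt{\pi/8}$.

\subsection{Log-concave targets}

Let $V$ be convex. A theorem of E.~Milman \cite{milman} provides a 1-Lipschitz
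function $h$ with $\Var h\ge c/g_B$, where $c>0$ is an absolute constant. We use
this $h$ in Eqs.~\eqref{lip} and \eqref{hardy}, together with
$\tr\Sigma\le d/g_B$. Since $4d/(d-2)^2\le36/d$ for $d\ge3$,
\[
g_T\le c^{-1}a\,(36/d)^{1-a}g_B^a .
\]
Comparison with Eq.~\eqref{gL} gives
\begin{equation}
g_L\ge c\,\Gamma(a)\,(d/72)^{1-a}\,g_T ,
\end{equation}
which is the first case of Theorem~\ref{t4}(i). No isotropy and no bound on the
Hessian are required.

\subsection{Confined Cauchy family}

Consider finally the $d$-dimensional version of the family studied in
Ref.~\cite{gs},
\begin{equation}
\rho_*\propto(1+|x|^2)^{-\alpha},\qquad n=2\alpha-d>2 .
\end{equation}
Here $\Sigma$ is $(n-2)^{-1}$ times the unit matrix, and Theorem~\ref{t1} gives
\begin{equation}\label{CT}
g_T\le a\,(36/d)^{1-a}n^a .
\end{equation}
These targets have $g_B=0$, so the Langevin rate needs a separate argument.

The pdf $\rho_*$ is a mixture of centered isotropic Gaussians whose variance
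per coordinate is $s=1/\chi_n^2$. Let $w(s)$ be the pdf of $s$, and put
$\theta=n/2>1$ and $s_0=6/n$. Stirling's bound
$\Gamma(\theta)\ge\sqrt{2\pi/\theta}\,(\theta/e)^\theta$ gives
\[
s\,w(s)=\frac{(2s)^{-\theta}e^{-1/(2s)}}{\Gamma(\theta)}
\le\sqrt{\frac{\theta}{2\pi}}\Big(\frac{e}{ns}\Big)^\theta
\le\frac12\Big(\frac{s_0}{s}\Big)^\theta .
\]
Consequently,
\begin{equation}\label{tail}
\int_{s_0}^\infty w\,ds\le\frac12,\qquad
w(s)\le\frac12\,s_0^a\,s^{-1-a}\quad\text{for }s\ge s_0 .
\end{equation}

Fix a bounded $f$ and a standard Brownian motion $B_s$ in $\R^d$. Let
$\bar f(s)$ and $v(s)^2$ be the mean and variance of $f(B_s)$, and put
$K(s,s')=\E[f(B_s)-f(B_{s'})]^2$. The form \eqref{EL} is linear in $\rho_*$, so
the substitution $s'=s+2t$ gives
\begin{equation}\label{I}
\cE_L(f)=\frac{2^{a-1}a}{\Gamma(1-a)}\,I,\qquad
I=\iint_{s<s'}\frac{K(s,s')\,w(s)}{(s'-s)^{1+a}}\,ds\,ds' .
\end{equation}
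By Mehler's formula, the covariance of $f(B_s)$ and $f(B_{s'})$ is at most
$\sqrt{s/s'}\,v(s)v(s')$. Hence
\begin{equation}\label{mehler}
K(s,s')\ge[\bar f(s)-\bar f(s')]^2+(1-s/s')\,v(s)^2 .
\end{equation}

Let $c_0$ be the average of $\bar f$ over $[2s_0,3s_0]$, and put
$U(s)=\E[f(B_s)-c_0]^2$. For $s\le s_0$, Eq.~\eqref{mehler} shows that the
average of $K(s,\cdot)$ over this interval is at least $U(s)/2$. Since
$s'-s\le3s_0$ there,
\[
\int_0^{s_0}Uw\,ds\le18\,s_0^aI .
\]
Next, integrate the inequality $U(s')\le2U(s)+2K(s,s')$ against $w(s)w(s')$
over $s\le s_0<s'$. By Eq.~\eqref{tail},
\[
\frac12\int_{s_0}^\infty Uw\,ds'\le\int_0^{s_0}Uw\,ds+s_0^aI\le19\,s_0^aI .
\]
Thus $\Var f\le\int_0^\infty Uw\,ds\le56\,s_0^aI$. Equations \eqref{gLlow} and
\eqref{I} give, in every dimension,
\begin{equation}
g_L\ge\frac{a}{112\,\Gamma(1-a)}\Big(\frac n3\Big)^a .
\end{equation}
The factor $n^a$ cancels against that in Eq.~\eqref{CT}. This completes the
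proof of Theorem~\ref{t4}.

\section{Conclusions}

Two L\'{e}vy processes with the same noise and the same stationary pdf may
relax on very different time scales. The ordering seen numerically in
Ref.~\cite{gs} holds, in the sense of $g_L\ge g_T$, for every target, every
stability index and every admissible drift. For log-concave targets and for the
confined Cauchy family, the ratio of the rates grows at least as $d^{1-\mu/2}$.
With many degrees of freedom the two dynamics therefore remain distinct
arbitrarily close to equilibrium.

The representation \eqref{FK} shows the mechanism. In the topological process
the Gaussian component $p_t$ of the noise is damped by about $e^{-\kappa t}$,
and $\kappa$ grows in proportion to $d$. The surviving jumps move each
coordinate by about $d^{-1/2}$, and they add up to a Smoluchowski diffusion
with the coefficient $D=(\mu/2)\kappa^{\mu/2-1}$. In the Langevin process no
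jump is suppressed, and the drift alone maintains the target.

Some questions remain open. We have not determined the speed of convergence in
Theorem~\ref{t2}, and we do not claim the factor $d^{1-\mu/2}$ for arbitrary
targets. The optimality statements for the Langevin process refer to estimates
without a prefactor, as in Eq.~\eqref{rate}. Its long-time exponent may be
larger, which would widen the discord.

\begin{thebibliography}{99}
\bibitem{klafter} I. Eliazar and J. Klafter, J. Stat. Phys. {\bf 111}, 739 (2003).
\bibitem{sokolov} D. Brockmann and I. M. Sokolov, Chem. Phys. {\bf 284}, 409 (2002).
\bibitem{geisel} D. Brockmann and T. Geisel, Phys. Rev. Lett. {\bf 90}, 170601 (2003).
\bibitem{gs} P. Garbaczewski and V. Stephanovich, \emph{L\'{e}vy flights in
confining potentials}, arXiv:0904.4157.
\bibitem{zaba} P. Garbaczewski and M. \.{Z}aba, \emph{L\'{e}vy flights in steep
potential wells: Langevin modeling versus direct response to energy
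landscapes}, arXiv:2007.03725.
\bibitem{simsekli} U. \c{S}im\c{s}ekli, \emph{Fractional Langevin Monte Carlo},
Proc. 34th International Conference on Machine Learning (2017).
\bibitem{hmw} L.-J. Huang, M. B. Majka and J. Wang, Bernoulli {\bf 27}, 2040
(2021); arXiv:2007.02212.
\bibitem{zhang} X. Zhang and X. Zhang, \emph{Ergodicity of supercritical SDEs
driven by $\alpha$-stable processes and heavy-tailed sampling}, arXiv:2201.10158.
\bibitem{mrs} C. Mouhot, E. Russ and Y. Sire, J. Math. Pures Appl. {\bf 95}, 72 (2011).
\bibitem{ww} F.-Y. Wang and J. Wang, J. Theor. Probab. {\bf 28}, 423 (2015);
arXiv:1205.4508.
\bibitem{kl} K. Kaleta and J. L\H{o}rinczi, Phys. Rev. E {\bf 93}, 022135 (2016);
arXiv:1507.01746.
\bibitem{rgg} G. O. Roberts, A. Gelman and W. R. Gilks, Ann. Appl. Probab.
{\bf 7}, 110 (1997).
\bibitem{alpw} C. Andrieu, A. Lee, S. Power and A. Q. Wang, \emph{Explicit
convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps
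and profiles}, arXiv:2211.08959.
\bibitem{lvz} S. Livingstone, G. Vasdekis and G. Zanella, \emph{Foundations of
locally-balanced Markov processes}, arXiv:2504.13322.
\bibitem{harrell} E. M. Harrell II and S. Y{\i}ld{\i}r{\i}m Yolcu, J. Funct.
Anal. {\bf 256}, 3977 (2009); arXiv:0810.0059.
\bibitem{chensong} Z.-Q. Chen and R. Song, J. Funct. Anal. {\bf 226}, 90 (2005).
\bibitem{gentil} I. Gentil and C. Imbert, Asymptot. Anal. {\bf 59}, 125 (2008).
\bibitem{ccsw} Y. Chen, S. Chewi, A. Salim and A. Wibisono, \emph{Improved
analysis for a proximal algorithm for sampling}, Proc. 35th Conference on
Learning Theory (2022).
\bibitem{ko} B. Klartag and O. Ordentlich, \emph{The strong data processing
inequality under the heat flow}, arXiv:2406.03427 (the upper bounds on the
$\chi^2$ and Kullback-Leibler contraction coefficients).
\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of
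Markov Diffusion Operators} (Springer, Cham, 2014), Chaps. 4 and 5.
\bibitem{lz} T. J. Lyons and W. Zheng, Ast\'{e}risque {\bf 157--158}, 249 (1988).
\bibitem{ek} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes:
Characterization and Convergence} (Wiley, New York, 1986).
\bibitem{js} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. (Springer, Berlin, 2003).
\bibitem{milman} E. Milman, Invent. Math. {\bf 177}, 1 (2009).
\end{thebibliography}

\end{document}
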